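\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtcolorbox{graytbox}{colback=gray!12,colframe=black,boxrule=1pt,arc=0pt}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QC}{\mathsf{QC}}
\newcommand{\NAQC}{\mathsf{NAQC}}
\newcommand{\tvd}{d_{\mathrm{TV}}}

\title{Markov Chains with Rewinding: A Complete Tree Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azarmehr, Behnezhad, Ghafari and Sudan (APPROX/RANDOM 2026) proved that if adaptive rewinding distinguishes two states of an $n$-state partially observable Markov chain with $Q$ queries, then a non-adaptive algorithm distinguishes them in time $O_n(1)\cdot Q^{O(n)}$. Their algorithm finds a shortest path in a graph of state partitions and builds a hierarchy of statistical tests along it.

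We give a simpler proof, in which no intermediate test is built. The algorithm queries a complete tree of height $n-2$ and outputs the more likely of the two states. The analysis rests on the Cauchy--Schwarz inequality and the pigeonhole principle, and it applies directly to any observation function. It also improves the running time from $O_n((Q\log Q)^{2(n-2)})$ to $O_n((Q\log Q)^{n-2})$. A short example shows that the exponent $n-2$ is optimal for every $n\ge3$.
\end{abstract}

\section{Introduction}

In this work, we revisit the problem of \emph{identifying the initial state} of a Markov chain with rewinding, introduced by Azarmehr, Behnezhad, Ghafari and Sudan~\cite{ABGS} as an abstraction of lower bound arguments for sublinear-time graph algorithms.

\paragraph{Markov chains with rewinding:} An algorithm knows a Markov chain $M$ and is promised that its hidden initial state is $a$ or $b$. With one query, it returns to any point of the past and draws a new step from there. It sees only a fixed function of each state drawn, for example whether the state is a sink. The queries thus grow a tree, whose root is to be identified. An \emph{adaptive} strategy shapes this tree as the observations arrive, while a \emph{non-adaptive} one fixes it in advance. The numbers of queries they need are denoted $\QC_M(a,b)$ and $\NAQC_M(a,b)$.

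The main theorem of~\cite{ABGS} says that adaptivity helps only polynomially when the number $n$ of states is fixed: a non-adaptive algorithm succeeds in time $O_n(1)\cdot Q^{O(n)}$, where $Q=\QC_M(a,b)$ and $O_n(1)$ depends on $n$ alone. Its precise form~\cite[Theorem 4.1]{ABGS} is a bound of $O_n(1)\cdot(Q\log Q)^{2(n-2)}$ for \emph{canonical} chains, in which the observation is the indicator of a sink. Other chains are handled by a separate reduction.

\subsection{Our Contributions}

We show that the most direct non-adaptive algorithm, maximum likelihood on a complete tree, already has this guarantee. This gives a short, self-contained proof of the theorem in a stronger form.

\begin{graytbox}
\begin{theorem}\label{thm:main}
There is a non-adaptive algorithm that, given any partially observable Markov chain $M$ with $n$ states and two states $a,b$ with $1\le Q=\QC_M(a,b)<\infty$, distinguishes $a$ from $b$ in time
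\[
O_n(1)\cdot (Q\log 2Q)^{n-2}\;\le\;O_n(1)\cdot Q^{n-1}.
\]
\end{theorem}
\end{graytbox}

The algorithm is not told $Q$, and the chain need not be canonical. (If $Q=0$, the observation at the root already gives the answer.)

An adaptivity gap with exponent $(1-o(1))n$ is proved in~\cite[Theorem 1.2]{ABGS}. We add a simpler example, which shows that the exponent $n-2$ is exact. It is not needed for Theorem~\ref{thm:main}.

\begin{graytbox}
\begin{theorem}\label{thm:gap}
For all integers $n\ge3$ and $d\ge1$, some canonical chain $M$ with $n$ states has two states $a,b$ with
\[
\QC_M(a,b)\le 2(n-2)d\qquad\text{and}\qquad \NAQC_M(a,b)\ge d^{\,n-2}/3.
\]
\end{theorem}
\end{graytbox}

\subsection{Related Work}

The only earlier proof we know is the one in~\cite{ABGS}; Section~\ref{sec:overview} says which of its ideas we keep. A later paper on rewinding~\cite{ABG} studies a different task, reaching a target state in a fully observable chain.

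In \emph{automata theory}, the argument that successive refinements of a state partition must soon stabilize goes back to Moore~\cite{Moore}. In \emph{verification}, Larsen and Skou~\cite{LS} characterized probabilistic bisimilarity by tests that may copy the current state, a qualitative precursor of these results. Our parameter $\theta$ below vanishes exactly for bisimilar states. It is a Hellinger analogue of the tolerance of a transitive approximate bisimulation~\cite{SBKPQ}. In \emph{reconstruction on trees}, Mossel and Peres~\cite{MP} determined which root states can be told apart from the deep levels of a complete tree of large degree.

Our statistical tools are standard. In particular, bounding the Hellinger affinity of an adaptive protocol one step at a time is a well-known technique (see e.g.~\cite[Lemma 3]{KPJ}), and likelihoods on a tree are computed by Felsenstein's recursion~\cite{Felsenstein}. We prove everything that we use.

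\subsection*{Paper Arrangement}
Section~\ref{sec:examples} gives an example and the idea of the proof, and Section~\ref{sec:model} sets up the notation. Sections~\ref{sec:alg} and~\ref{sec:gap} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}.

\section{A Motivating Example \& Technical Overview}\label{sec:examples}

\subsection{Example: Why the height is $n-2$}\label{sec:example}

Take states $q_1,\dots,q_{n-1}$ and a sink $s$, and let the observation be the indicator of $s$. For $i\le n-2$, state $q_i$ moves to $q_{i+1}$ with probability $1/d$ and to $s$ otherwise. State $q_{n-1}$ always moves to $s$.

\begin{center}
\begin{tikzpicture}[->,>=stealth,semithick,
  st/.style={circle,draw,minimum size=10mm,inner sep=0pt}]
\node[st] (a) at (0,0) {$q_1$};
\node[st] (b) at (2.8,0) {$q_2$};
\node (c) at (5.4,0) {$\cdots$};
\node[st] (e) at (8,0) {$q_{n-1}$};
\node[st,fill=gray!30] (s) at (4,-2) {$s$};
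\path (a) edge node[above] {$1/d$} (b)
      (b) edge node[above] {$1/d$} (c)
      (c) edge node[above] {$1/d$} (e)
      (a) edge node[below left] {$1-1/d$} (s)
      (b) edge node[right,pos=0.35] {$1-1/d$} (s)
      (e) edge node[below right] {$1$} (s);
\end{tikzpicture}
\end{center}

On a complete tree of height $h\le n-2$ and large degree, the deepest non-sink node identifies the root with high probability if the root is one of the last $h$ states of the path. The remaining states $q_1,\dots,q_{n-1-h}$ produce identically distributed observations. So each new level splits off one more state, and $q_1$ parts from $q_2$ only at height $n-2$.

\subsection{Technical Overview}\label{sec:overview}

Our proof shows that no chain splits more slowly than this. Fix a large degree $m$. Join two states if they produce noticeably overlapping distributions on the complete $m$-ary tree of height $h$, and let $\cP_h$ be the partition into connected components. These partitions get finer as $h$ grows. If $a$ and $b$ are still joined at height $n-2$, then $\cP_h=\cP_{h+1}$ for some $h<n-2$. Since one more level of $m$ children split no class, states in a common class must step into each class with nearly the same probability. But such a partition hides the difference between $a$ and $b$ from adaptive strategies too.

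\paragraph{Comparison with the original proof:} We keep three ideas from~\cite{ABGS}. A partition whose classes are nearly homogeneous certifies hardness (Claim 4.6 there), connected components have small diameter (Lemma 4.4), and at most $n-2$ refinements can occur (Lemma 4.7).

The difference is that~\cite{ABGS} chooses partitions first and must then construct a classifier for each. This takes a weighted graph on all partitions and a shortest path in it, sampling tests for pairs of states with Hoeffding bounds, a tournament that turns these into tests for classes, and a recursive composition of tournaments with a union bound over the tree. We fix the tree first and read the partitions off it, so states in different classes are distinguishable \emph{by definition}. All of the steps just listed give way to one inequality about mixtures (Lemma~\ref{lem:mix}), and the reduction to canonical chains is not needed.

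The better exponent comes from measuring both adaptive and non-adaptive strategies by the same quantity, the Hellinger affinity. With total variation distance $\delta$, one gets a lower bound of order $1/\delta$ but pays $1/\delta^2$ samples.

\section{The Formal Model}\label{sec:model}

We follow the model of~\cite{ABGS}. A \emph{partially observable Markov chain} $M=(\Omega,P,O)$ has a set $\Omega$ of $n$ states, transition probabilities $P(x,y)$, and an observation function $O$ on $\Omega$. We write $P(x,C)=\sum_{y\in C}P(x,y)$.

\begin{definition}[\textbf{Rewinding and Query Complexity}]
Start from a hidden state $X_0$, and write $Z_t=O(X_t)$. At time $t$, a \emph{rewinding strategy} picks $t'\in\{0,\dots,t\}$ as a function of $Z_0,\dots,Z_t$, and $X_{t+1}$ is drawn afresh from $P(X_{t'},\cdot)$. We regard $X_{t+1}$ as a child of $X_{t'}$. The strategy is \emph{non-adaptive} if $t'$ depends only on $t$, so that the tree is fixed.

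$\QC_M(a,b)$ is the least $T$ for which some strategy puts the laws of $(Z_0,\dots,Z_T)$ under $X_0=a$ and $X_0=b$ at total variation distance at least $1/3$. Allowing only non-adaptive strategies gives $\NAQC_M(a,b)$.
\end{definition}

An algorithm receives $M,a,b$, runs a strategy, and outputs a state. It \emph{distinguishes} $a$ from $b$ if it outputs $X_0$ with probability at least $2/3$ for each $X_0\in\{a,b\}$. As in~\cite{ABGS}, arithmetic operations have unit cost; Remark~\ref{rem:precision} shows that low precision is enough.

Until Section~\ref{sec:gap}, fix $M,a,b$ with $1\le Q=\QC_M(a,b)<\infty$. Then $a\neq b$, $O(a)=O(b)$, and $O$ is not constant. In particular, $n\ge3$.

\subsection{Affinity}

The \emph{affinity} and the \emph{Hellinger distance} of two distributions on a finite set are
\[
\rho(\mu,\nu)=\sum_w\sqrt{\mu(w)\nu(w)},\qquad
H(\mu,\nu)=\sqrt{1-\rho(\mu,\nu)}=\tfrac1{\sqrt2}\,\big\|\sqrt\mu-\sqrt\nu\big\|_2 .
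\]
The last expression shows that $H$ obeys the triangle inequality. We use three textbook facts.
\begin{itemize}
\item[(F1)] Affinity is multiplicative: $\rho(\mu\otimes\mu',\nu\otimes\nu')=\rho(\mu,\nu)\,\rho(\mu',\nu')$.
\item[(F2)] Affinity is jointly concave, and applying a function to the outcome cannot decrease it.
\item[(F3)] $\tvd(\mu,\nu)\le\sqrt2\,H(\mu,\nu)$.
\end{itemize}
The first is immediate. Both parts of the second are the Cauchy--Schwarz inequality $\sum_i\sqrt{p_iq_i}\le\sqrt{\sum_ip_i\sum_iq_i}$. The third is Cauchy--Schwarz applied to $|\mu-\nu|=|\sqrt\mu-\sqrt\nu|\,(\sqrt\mu+\sqrt\nu)$.

\subsection{Partitions}

For a partition $\cP$ of $\Omega$, write $x\sim_\cP y$ if $x$ and $y$ share a class. Let $P_x^\cP=(P(x,C))_{C\in\cP}$ be the law of the class of a child of $x$, and let $H_\cP(x,y)=H(P_x^\cP,P_y^\cP)$.

\begin{definition}[\textbf{Separation}]\label{def:theta}
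A partition $\cP$ is \emph{admissible} if $O$ is constant on each class and $a\sim_\cP b$. The \emph{separation} of $a$ and $b$ is
\[
\theta=\min_{\cP\text{ admissible}}\ \max_{x\sim_\cP y}\ H_\cP(x,y)^2\ \in[0,1].
\]
\end{definition}

The level sets of $O$ form an admissible partition, so $\theta$ is well defined.

The next lemma says that if a signal nearly distinguishes states in different classes, then seeing the signal of a child is nearly as useful as being told its class.

\begin{lemma}\label{lem:mix}
Let $\cP$ be a partition, let $\epsilon>0$, and let $(\mu_u)_{u\in\Omega}$ be distributions with $\rho(\mu_u,\mu_v)\le\epsilon$ whenever $u\not\sim_\cP v$. Put $\nu_x=\sum_uP(x,u)\mu_u$. Then for all states $x,y$,
\[
\rho(\nu_x,\nu_y)\le 1-H_\cP(x,y)^2+n\epsilon .
\]
\end{lemma}
\begin{proof}
For $C\in\cP$, let $\nu_{x,C}=\sum_{u\in C}P(x,u)\mu_u$, which has total mass $P(x,C)$. For every outcome $w$,
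\[
\nu_x(w)\nu_y(w)=\sum_{C\in\cP}\nu_{x,C}(w)\nu_{y,C}(w)+\sum_{u\not\sim_\cP v}P(x,u)P(y,v)\,\mu_u(w)\mu_v(w).
\]
Take square roots term by term using $\sqrt{p+q}\le\sqrt p+\sqrt q$, and sum over $w$. Applying Cauchy--Schwarz to the term of each class gives
\[
\rho(\nu_x,\nu_y)\le\sum_{C\in\cP}\sqrt{P(x,C)P(y,C)}+\epsilon\sum_{u,v}\sqrt{P(x,u)P(y,v)}.
\]
The first sum equals $1-H_\cP(x,y)^2$. The second is at most $n$, as $\sum_u\sqrt{P(z,u)}\le\sqrt n$ for every $z$.
\end{proof}

\section{A Non-Adaptive Algorithm with the Optimal Exponent}\label{sec:alg}

\subsection{The Algorithm}

\begin{algorithm}[H]
\caption{Maximum likelihood on a complete tree.}\label{alg:main}
Compute $\theta$ by going through all partitions of $\Omega$. Set $\epsilon=\frac{\theta}{2n^3}$ and $m=\big\lceil\frac{\ln(1/\epsilon)}{n\epsilon}\big\rceil$.

Query the complete $m$-ary tree of height $n-2$.

Output whichever of $a,b$ makes the observations more likely, breaking ties arbitrarily.
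\end{algorithm}

\medskip
We prove the following explicit form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:explicit}
Algorithm~\ref{alg:main} errs with probability at most $1/54$. Its tree has
\[
N\le 2\,\big\lceil 36n^2Q\ln(36n^3Q)\big\rceil^{\,n-2}
\]
nodes, and it runs in time $O(n^{n+3}+n^2N)$.
\end{theorem}

\subsection{The Formal Argument}

We need two lemmas: adaptive strategies require $\Omega(1/\theta)$ queries, and a complete tree of degree roughly $1/\theta$ suffices.

\begin{lemma}\label{lem:adaptive}
$\theta\ge 1/(18Q)$.
\end{lemma}
\begin{proof}
Take a partition $\cP$ attaining $\theta$ and a strategy attaining $Q$. Let $W_t$ be the sequence of classes of $X_0,\dots,X_t$, and let $\lambda_a^t,\lambda_b^t$ be its laws under the two initial states. Since $\cP$ is admissible, $\lambda_a^0=\lambda_b^0$, and $W_t$ determines $Z_0,\dots,Z_t$.

Condition on a value $W_t=w$ that is possible under both initial states. It determines the index $t'$ chosen next and the class $C$ of $X_{t'}$. Hence the two conditional laws of the class of $X_{t+1}$ have the form
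\[
\alpha_w=\sum_{x\in C}p_xP_x^\cP\qquad\text{and}\qquad\beta_w=\sum_{y\in C}q_yP_y^\cP,
\]
where $p$ and $q$ are the two conditional laws of $X_{t'}$. By concavity, $\rho(\alpha_w,\beta_w)\ge\sum_{x,y\in C}p_xq_y\,\rho(P_x^\cP,P_y^\cP)\ge1-\theta$. Summing over these $w$,
\[
\rho(\lambda_a^{t+1},\lambda_b^{t+1})=\sum_w\sqrt{\lambda_a^t(w)\lambda_b^t(w)}\;\rho(\alpha_w,\beta_w)\ge(1-\theta)\,\rho(\lambda_a^t,\lambda_b^t).
\]
So $\rho(\lambda_a^Q,\lambda_b^Q)\ge(1-\theta)^Q\ge1-Q\theta$. The observations are a function of $W_Q$, so (F3) gives $1/3\le\tvd(\lambda_a^Q,\lambda_b^Q)\le\sqrt{2Q\theta}$.
\end{proof}

Let $\mu_x^h$ be the joint law of all observations on the complete $m$-ary tree of height $h$ whose root has state $x$. A sample from $\mu_x^{h+1}$ consists of $O(x)$ and $m$ independent samples from $\nu_x^h=\sum_uP(x,u)\mu_u^h$, one for each child of the root. By (F1),
\begin{equation}\label{eq:rec}
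\rho(\mu_x^{h+1},\mu_y^{h+1})\le\rho(\nu_x^h,\nu_y^h)^m .
\end{equation}

\begin{lemma}\label{lem:tree}
If $0<\epsilon\le\frac{\theta}{2n^3}$ and $m\ge\frac{\ln(1/\epsilon)}{n\epsilon}$, then $\rho(\mu_a^{n-2},\mu_b^{n-2})\le\epsilon$.
\end{lemma}
\begin{proof}
Let $G_h$ be the graph on $\Omega$ that joins $x$ and $y$ when $\rho(\mu_x^h,\mu_y^h)>\epsilon$, and let $\cP_h$ be its partition into connected components. The classes of $\cP_0$ are the level sets of $O$. Forgetting the last level of the tree turns $\mu_x^{h+1}$ into $\mu_x^h$, so (F2) shows that $G_{h+1}\subseteq G_h$. Thus $\cP_{h+1}$ refines $\cP_h$.

Suppose the lemma fails. Then $a$ and $b$ are adjacent in $G_{n-2}$, and so
\[
2\le|\cP_0|\le|\cP_1|\le\dots\le|\cP_{n-2}|\le n-1 .
\]
These $n-1$ integers take at most $n-2$ values, so $\cP_h=\cP_{h+1}$ for some $h<n-2$. Call this partition $\cP$. It is admissible, since it refines $\cP_0$ and is refined by $\cP_{n-2}$.

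Because $\cP=\cP_h$, states in different classes are not adjacent in $G_h$, so Lemma~\ref{lem:mix} applies to the laws $\mu_u^h$. Together with~\eqref{eq:rec}, it shows that every edge $xy$ of $G_{h+1}$ satisfies
\[
e^{-mn\epsilon}\;\le\;\epsilon\;<\;\rho(\mu_x^{h+1},\mu_y^{h+1})\;\le\;\big(1-H_\cP(x,y)^2+n\epsilon\big)^m\;\le\;e^{-m\left(H_\cP(x,y)^2-n\epsilon\right)}.
\]
Comparing exponents gives $H_\cP(x,y)^2<2n\epsilon\le\theta/n^2$.

Because $\cP=\cP_{h+1}$, any two states in one class are connected by fewer than $n$ such edges. By the triangle inequality, $H_\cP(x,y)^2<\theta$ whenever $x\sim_\cP y$. This contradicts Definition~\ref{def:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:adaptive}, $\theta>0$ and $1/\epsilon\le36n^3Q$. Hence $2\le m\le\lceil36n^2Q\ln(36n^3Q)\rceil$, and $N\le2m^{n-2}$ is as claimed.

The algorithm errs on an outcome only if that outcome is at most as likely under the true initial state as under the other one. By Lemma~\ref{lem:tree}, the error probability under either initial state is therefore at most
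\[
\sum_w\min\{\mu_a^{n-2}(w),\mu_b^{n-2}(w)\}\le\rho(\mu_a^{n-2},\mu_b^{n-2})\le\epsilon\le\frac1{54}.
\]

It remains to bound the time. Computing $\theta$ takes $O(n^3)$ operations for each of at most $n^n$ partitions. For a node $v$ with observation $Z_v$, let $L_v(x)$ be the probability of the observations seen in its subtree if $v$ has state $x$. Then
\[
L_v(x)=\mathbf 1[O(x)=Z_v]\prod_{c\text{ child of }v}\ \sum_{u\in\Omega}P(x,u)L_c(u).
\]
Working up from the leaves yields the two likelihoods at the root in $O(n^2N)$ operations.
\end{proof}

\begin{remark}\label{rem:precision}
Exact real arithmetic is not needed. By Lemma~\ref{lem:tree}, any value in $[\theta/2,\theta]$ can stand in for $\theta$ at the cost of a constant factor in $m$. Such a value is obtained without square roots by replacing each nonzero term $(\sqrt p-\sqrt q)^2$ of a squared Hellinger distance with $(p-q)^2/(2p+2q)$. The likelihood recursion only adds and multiplies non-negative numbers, and each monomial passes through $O(nN)$ roundings. So floating-point numbers with $O(\log(nN))$ significant bits give both likelihoods within a factor of $2$, and the error probability is then at most $4\epsilon<1/3$.
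\end{remark}

\section{The Exact Exponent of the Adaptivity Gap}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the chain of Section~\ref{sec:example}, with $a=q_1$ and $b=q_2$.

\emph{The adaptive strategy.} Always draw a child of the most recent non-sink node. Starting from $q_1$, the expected number of queries until $n-2$ non-sink children have appeared is $(n-2)d$. By Markov's inequality, this happens within $2(n-2)d$ queries with probability at least $1/2$. Starting from $q_2$, it never happens. Hence $\QC_M(a,b)\le2(n-2)d$.

\emph{The non-adaptive lower bound.} As in~\cite[Section 5]{ABGS}, we couple the two runs so that they advance together. Fix a tree with $T$ edges, and declare each edge open independently with probability $1/d$. For the run from $q_i$, give a node at depth $j$ the state $q_{i+j}$ if $i+j\le n-1$ and its path from the root is open, and the state $s$ otherwise. This is the correct law. The runs from $q_1$ and $q_2$ give different observations only if some node at depth $n-2$ has an open path from the root. This has probability at most $T/d^{\,n-2}$, so total variation distance $1/3$ requires $T\ge d^{\,n-2}/3$.
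\end{proof}

In particular, these chains satisfy $\NAQC_M(a,b)\ge\frac13\big(\QC_M(a,b)/(2n)\big)^{n-2}$. For fixed $n$, Theorem~\ref{thm:explicit} forces $\QC_M(a,b)\to\infty$ as $d\to\infty$. This recovers~\cite[Theorem 1.2]{ABGS} and shows that Theorem~\ref{thm:main} is tight up to a factor of $O_n(1)\cdot(\log 2Q)^{n-2}$.

\end{document}
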